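# Yang-Mills spectrum at large-$N$, heat-flow transport, Hagedorn growth, and hyperfiniteness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bochicchio asked whether the local single-trace algebra of large-$N$ $SU(N)$ Yang-Mills ($YM$) theory is hyperfinite. He tied the question to the growth of the degeneracy of the spectrum, and proposed a sector where this growth is polynomial. We study the whole spectrum of the Kogut-Susskind Hamiltonian, at every value of the coupling.

We prove that in each symmetry sector every excitation energy is at most a constant times the corresponding electric level. The constant is independent of the level, of $N$ and of the volume. It stays bounded at weak coupling and is asymptotically exact at strong coupling. It follows that the large-$N$ spectrum grows at least exponentially in every channel. We also construct exponentially many single-trace states per unit volume. The main tool is a Lipschitz map from the vacuum measure onto Haar measure, with a dimension-free constant.

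The same map shows that the algebra of Wilson loops in the actual vacuum is not hyperfinite. The local algebra of free glueball fields is hyperfinite whatever the degeneracy.

## 1. Introduction

This paper bounds from below the growth of the degeneracy in large-$N$ $YM$, the quantity on which the hyperfiniteness problem of [1] was made to depend. We work with a lattice cutoff, and all the estimates hold at arbitrarily weak coupling.

Section 2 recalls the problem and states the results. Section 3 constructs the transport map. Sections 4 and 5 count states. Section 6 returns to the operator algebras and says what remains open.

## 2. From hyperfiniteness to the growth of the degeneracy, and to the lattice Hamiltonian

Two algebras occur in [1]. The Wilson loops live in an ambient non-hyperfinite factor, but the algebra generated by the actual solution is left undetermined. The local single-trace operators are free fields at leading order, and their hyperfiniteness is posed as an open problem. It is obtained in one sector, from a proposed spectrum $m_k^2=k\Lambda_{YM}^2$ with degeneracy $k$, whose partition function is finite at all temperatures.

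The whole spectrum is expected to grow much faster. Exponential (Hagedorn) growth follows by counting loops in the strong-coupling limit [2], and in weakly coupled theories on a small sphere [3]. In flat space it has been argued from asymptotic freedom, under an assumption on the range of validity of perturbation theory [4].

Rigorous constructions of the infinite-volume large-$N$ limit in more than two dimensions require strong coupling [5]. The proof of high-temperature deconfinement [6] concerns the Polyakov loop and does not count levels. The lattice bootstrap bounds the lowest level of a channel from above [7]. We know of no earlier theorem that counts the levels of energy $O(N^0)$ at arbitrary coupling.

Let space be the lattice $(\mathbb Z/L)^D$ of unit spacing, with $D\ge2$ and $L\ge3$. The configuration space $\mathcal M$ has one copy of $SU(N)$, $N\geq 2$, for each link. We use the metric $|X|^2=N\,\mathrm{Tr}X^*X$ on $\mathfrak{su}(N)$ and write $\mathrm{tr}=\mathrm{Tr}/N$. An orthonormal basis $e_a$ satisfies
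$$\sum_a\overline{\mathrm{Tr}(e_aA)}\,\mathrm{Tr}(e_aB)=\mathrm{tr}A^*B-\overline{\mathrm{tr}A}\;\mathrm{tr}B. \tag{2.1}$$
The Casimir is $1-N^{-2}$ in the fundamental representation and $2$ in the adjoint. The Ricci curvature is $\frac12$.

With 't Hooft coupling $g^2=g_{YM}^2N$, the Kogut-Susskind Hamiltonian [8] is
$$H=-\frac{g^2}{4}\Delta+\frac1{g^2}V,\qquad V=-2N\sum_p\mathrm{Re\,Tr}\,U_p ,$$
where $p$ runs over the plaquettes. Let $\Omega>0$ be the normalized vacuum and $E_{vac}$ its energy. Put $\rho=\Omega^2$, and write $\langle\cdot\rangle$ for the average with density $\rho$.

Gauge transformations, lattice isometries, charge conjugation and center transformations generate a compact group of isometries of $\mathcal M$ that preserve $V$. A *sector* is an isotypic subspace of $L^2(\mathcal M)$ for a closed subgroup. Examples are the singlets with given quantum numbers and the states with static charges.

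The constants that we need are
$$\omega=\frac{8\sqrt{2(D-1)}}{g^2},\qquad K=\inf_{s\ge8}\,(1+2\omega s)e^{7/s},\qquad \kappa=\frac{g^2}{4}K .$$
Taking $s=8$ gives $\kappa\le0.6\,g^2+109\sqrt{D-1}$. Moreover, $K\to1$ as $g\to\infty$.

**Theorem 1 (comparison).** *In any sector, let $E_k$ and $\varepsilon_k$ be the eigenvalues of $H$ and of $-\Delta$, in increasing order and with multiplicity. For all $g>0$, $N$, $L$ and $k$,*
$$E_k-E_{vac}\le\kappa\,\varepsilon_k .$$

The bound is asymptotically exact at strong coupling, where $E_k-E_{vac}\sim\frac{g^2}4\varepsilon_k$. Treating $V$ as a bounded perturbation would instead give an additive error of order $N^2L^D/g^2$, which is useless at large $N$.

Let $\mathsf F$ be the finite group generated by the lattice isometries and charge conjugation. For an irreducible representation $\sigma$ of $\mathsf F$, let $\mathcal N_\sigma(E)$ count the singlet levels of type $\sigma$, with zero electric flux and excitation energy at most $E$.

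**Theorem 2 (Hagedorn growth in every channel).** *For all $g>0$, $L$ and $\sigma$,*
$$\liminf_{E\to\infty}\ \frac1E\log\liminf_{N\to\infty}\mathcal N_\sigma(E)\ \ge\ \frac{\log(2D-1)}{\kappa}.$$
*Hence the partition function of $H-E_{vac}$ in each such channel diverges as $N\to\infty$, at every temperature above $\kappa/\log(2D-1)$.*

This applies in particular to the scalar and pseudoscalar channels at zero momentum.

Theorem 2 counts multi-glueball states too. The next result isolates the single-trace states and is uniform in the volume. Put $\theta^2=\omega/(\omega+\frac34)<1$.

**Theorem 3 (single-trace states).** *Let $m$ be an integer with $\theta^{2m}\le\frac14$, and let $L\ge2m+1$. For every $N$ there is a space $\mathcal V$ of linear combinations of states $(\mathrm{Tr}U_\gamma-\langle\mathrm{Tr}U_\gamma\rangle)\Omega$, with $\gamma$ contractible and self-avoiding, such that*
$$\dim\mathcal V\ge\frac1{144}\Big\lfloor\frac{L}{2m+1}\Big\rfloor^D\Big(\frac2{1+\theta^2}\Big)^m ,$$
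*and, as a quadratic form on $\mathcal V$,*
$$H-E_{vac}\le g^2\Big(6m+2+\frac\omega2\Big).$$

Now $\log\frac2{1+\theta^2}\ge\frac3{8\omega+6}$. Thus, at large $E$, the number of these states per site below energy $E$ is at least $c\,E^{-D}e^{E/T_1}$. Here $c>0$ depends only on $g$ and $D$, and
$$T_1=12g^2+128\sqrt{2(D-1)} .$$

## 3. From the vacuum to Haar measure, via the heat flow

We say that a positive function $\psi$ is of class $\mathcal C(\lambda)$ if $\mathrm{Hess}\log\psi\ge-\lambda$. Equivalently, $\log\psi(e^{rX}U)+\frac\lambda2r^2|X|^2$ is convex in $r$ for all $X$ and $U$.

The class is stable under translations, tensor products and positive pointwise limits. By Hölder's inequality it is also stable under positive mixtures. Under multiplication the constants add.

The first lemma is the compact-group form of the classical convexity estimates of Brascamp-Lieb [9] and Hamilton [10].

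**Lemma 1.** *Let $\psi_t>0$ solve $\partial_t\psi=(\Delta-W_t)\psi$ on a product of copies of $SU(N)$, with $W_t$ smooth in space and continuous in time.*

*(a) If $\mathrm{Hess}\,W_t\le\lambda^2/2$ and $\psi_0=1$, then $\psi_t\in\mathcal C(\lambda/2)$.*

*(b) If $W=0$, then $\psi_t\in\mathcal C(\frac1{2t})$. If moreover $\psi_0\in\mathcal C(\lambda)$, then $\psi_t\in\mathcal C(\frac{\lambda}{1+2\lambda t})$.*

*Proof.* Put $\phi=\log\psi$ and $\mathcal L=\partial_t-\Delta-2\nabla_{\nabla\phi}$. A right-invariant unit vector field $X$ is a Killing field, and its orbits are geodesics. Apply $X$ twice to $\partial_t\phi=\Delta\phi+|\nabla\phi|^2-W$. For $u=X^2\phi=\mathrm{Hess}\,\phi(X,X)$ this gives
$$\mathcal Lu=2|\nabla X\phi|^2-X^2W\ge2u^2-X^2W .$$
Both claims follow by the maximum principle. ∎

Each link lies in $2(D-1)$ plaquettes. Hence, with the Hilbert-Schmidt norm,
$$|X^2V|\le2N\sum_p\Big(\sum_{l\in p}\|X_l\|_{HS}\Big)^2\le16(D-1)|X|^2 .$$
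So $W=4V/g^4$ obeys $\mathrm{Hess}\,W\le\omega^2/2$. After normalization, $e^{t(\Delta-W)}1$ converges uniformly to $\Omega$. Therefore
$$\rho\in\mathcal C(\omega)\quad\text{for all }N\text{ and }L. \tag{3.1}$$

In flat space, a bound like (3.1) gives a contraction onto a Gaussian by Caffarelli's theorem [11]. E. Milman observed that such maps compare all eigenvalues [12]. We follow this strategy, using the heat-flow map of Kim and Milman [13].

The estimates of this map on manifolds in [14] assume a bound on $|\nabla\log\rho|$, which here grows with $N$ and $L$. Hamilton's bound $1/2t$ is dimension-free, but it is not integrable at infinity. The missing ingredient is the following.

**Lemma 2.** *For each $s\ge8$ there is a function $a>0$, independent of $N$, with $\int_s^\infty a\,dt\le\frac7{2s}$, such that the heat kernel $k_t$ of $SU(N)$ is of class $\mathcal C(a(t))$ for all $t\ge s$.*

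*Proof.* Put $\phi=\log k_t$, $h=\mathrm{Hess}\,\phi$ and $d=N^2-1$.

Firstly, we bound the trace of $h$, by the method of Li and Yau (see [15], also for versions with curvature). We have $\mathcal L\,\partial_t\phi=0$, and Bochner's formula gives $\mathcal L|\nabla\phi|^2=-2|h|^2-|\nabla\phi|^2$. For $t\ge4$ set
$$\alpha=e^{(t-4)/2},\qquad\mu=\frac t{32\alpha},\qquad F=\partial_t\phi-\alpha|\nabla\phi|^2+d\mu .$$
Then $\dot\mu=\frac1{32\alpha}-\frac\mu2$ and
$$2\alpha|h|^2\ge\frac{2\alpha}{d}(\Delta\phi)^2\ge-\frac12\Delta\phi-\frac d{32\alpha}.$$
It follows that
$$\mathcal LF=2\alpha|h|^2+\frac\alpha2|\nabla\phi|^2+d\dot\mu\ \ge\ -\frac12F+\frac12|\nabla\phi|^2 .$$
At $t=4$ we have $F=\Delta\phi+d/8\ge0$, by Lemma 1(b). So $F\ge0$ for all $t\ge4$. Let $\Pi h$ denote the mean eigenvalue of $h$, viewed as a multiple of the metric. Since $\alpha\ge1$, we obtain
$$\Pi h=\Delta\phi/d\ge-\mu(t). \tag{3.2}$$

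Secondly, we show that the curvature mixes directions at a rate independent of $N$. On quadratic forms define
$$\Psi A(X,X)=\frac12\sum_aA([X,e_a],[X,e_a]).$$
This map preserves positivity and fixes the metric. It is parallel, being a contraction with the curvature tensor.

Take $A=\langle Y,\cdot\rangle^2$, and write $X=ix$, $Y=iy$ with $x,y$ Hermitian and traceless. Then
$$4\Psi^2A(X,X)=\mathrm{Tr}(\mathrm{ad}_x^2\,\mathrm{ad}_y^2)=2N\,\mathrm{Tr}\,x^2y^2+2\,\mathrm{Tr}x^2\,\mathrm{Tr}y^2+4(\mathrm{Tr}\,xy)^2\ge\frac{2|X|^2|Y|^2}{N^2}.$$
Every positive form is a sum of such squares, and $d/2N^2\ge\frac38$. Hence
$$\Psi^2-\tfrac38\Pi\ \text{ preserves positivity}. \tag{3.3}$$

Thirdly, we use the evolution equation of the Hessian on a manifold with parallel Ricci tensor [10]:
$$\mathcal Lh_{ij}=2h_{ik}h_{kj}+2R_{ikjl}\nabla_k\phi\nabla_l\phi+2R_{ikjl}h_{kl}-R_{ik}h_{kj}-R_{jk}h_{ki}.$$
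Here $R(X,Y,X,Y)=\frac14|[X,Y]|^2$. The first two terms are nonnegative, and the others sum to $\Psi h-h$. Thus $\mathcal Lh\ge\Psi h-h$. Applying $\Psi$ gives $\mathcal L\Psi h\ge\Psi^2h-\Psi h$.

Let $a$ and $b$ solve
$$\dot a=b-a,\qquad\dot b=\tfrac58a+\tfrac38\mu-b,\qquad a(s)=b(s)=\tfrac1{2s}.$$
The forms $A=h+a$ and $B=\Psi h+b$ are nonnegative at $t=s$, by Lemma 1(b). By (3.2),
$$\mathcal LA\ge B-A,\qquad\mathcal LB\ge(\Psi^2-\tfrac38\Pi)A-B .$$

Add $\delta e^t$ to both $A$ and $B$, with $\delta>0$. The two inequalities become strict. Suppose that one of the new forms acquires a null vector $v$ for a first time. There, $\mathcal L$ of that form is nonpositive on $v$. The corresponding right-hand side is nonnegative on $v$, by (3.3). This is a contradiction. Letting $\delta\to0$ gives $h\ge-a$.

Finally, $a$ and $b$ are positive and decay exponentially, and $\dot a+\dot b=-\frac38(a-\mu)$. Therefore, for $s\ge8$,
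$$\int_s^\infty a\,dt=\frac8{3s}+\frac{s+2}{16}e^{2-s/2}\le\frac{8/3+5e^{-2}}{s}\le\frac7{2s}.\qquad∎$$

**Proposition 1.** *Let $\rho\in\mathcal C(\omega)$ be a smooth probability density on a finite product of copies of $SU(N)$. There is a $C^1$ map $\Phi$ that carries $\rho$ onto Haar measure and satisfies $\|d\Phi\|^2\le K$. It commutes with every isometry that preserves $\rho$.*

*Proof.* Let $\rho_t=e^{t\Delta}\rho$, and let $\Phi_t$ be the flow of $-\nabla\log\rho_t$. The heat equation is the continuity equation of this flow, so $\Phi_t$ carries $\rho$ onto $\rho_t$.

For $t\le s$, Lemma 1(b) gives $\rho_t\in\mathcal C(\frac\omega{1+2\omega t})$. For $t\ge s$, $\rho_t$ is a mixture of translates of a tensor power of $k_t$. Hence $\rho_t\in\mathcal C(a(t))$, whatever the number of factors.

A transported tangent vector $J$ obeys $\frac d{dt}|J|^2=-2\,\mathrm{Hess}\log\rho_t(J,J)$. Integration gives
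$$\|d\Phi_t\|^2\le(1+2\omega s)\,e^{7/s}\quad\text{for all }t\geq0,\ s\ge8 .$$
On a fixed compact manifold $\rho_t\to1$ exponentially fast, with all derivatives. So $\Phi_t$ converges in $C^1$ to the required map. Each step commutes with the isometries that preserve $\rho$. ∎

## 4. From Haar measure to the Hagedorn spectrum

*Proof of Theorem 1.* Apply Proposition 1 to the vacuum, using (3.1). The vacuum is unique and positive, hence invariant under all the symmetries. So $f\mapsto\Omega\,(f\circ\Phi)$ is an isometry of $L^2(\mathcal M)$ that preserves every sector. The energy of this state above the vacuum is
$$\frac{g^2}4\int|\nabla(f\circ\Phi)|^2\rho\ \le\ \frac{g^2}4K\int|\nabla f|^2 .$$
The min-max principle concludes the proof. ∎

*Proof of Theorem 2.* It remains to count electric levels. In this proof a loop is an oriented closed path with zero winding and no backtracking, taken up to cyclic shifts. Its trace is a singlet with zero flux, and $\mathsf F$ permutes these traces. We consider loops of length $n=2m+8$ and take $N\ge n^2$.

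Firstly, $\mathrm{Tr}U_\gamma$ is a matrix coefficient of a tensor product of $n$ fundamental or antifundamental representations. In the Casimir, each factor contributes at most $1$ and each pair of factors at most $2/N$. So these traces lie in the spectral subspace $-\Delta\le n+1$.

Secondly, the traces are linearly independent. Fix $\gamma$ and real angles $\vartheta_1,\dots,\vartheta_n$. If the $j$-th step crosses the link $l$ in the direction $\pm$, set
$$(U_l^{\pm1})_{j,j+1}=e^{i\vartheta_j},$$
with indices modulo $n$. No row or column is used twice, because $\gamma$ does not backtrack. Complete the upper $n\times n$ block of each $U_l$ to a monomial matrix, with entries $1$. On the other $N-n$ coordinates, let $U_l$ be a scalar that makes the determinant $1$.

For a loop $\gamma'$ of length $n$, $\mathrm{Tr}U_{\gamma'}$ is now a sum of exponentials in the angles. The last $N-n$ coordinates give frequencies of modulus at most $n/(N-n)<1$ in each angle. The upper block produces $e^{i(\vartheta_1+\dots+\vartheta_n)}$ if and only if $\gamma'=\gamma$. This proves independence.

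Thirdly, the number of loops is at least $(2D-1)^n$ divided by a polynomial in $n$. Indeed, sort the non-backtracking $m$-step walks from the origin of $\mathbb Z^D$ by endpoint, first step and last step. One class has at least $(2D-1)^m/\big(4D^2(2m+1)^D\big)$ members.

Follow one member, and return along another. At each of the two junctions insert a plaquette whose first step repeats the preceding step. The resulting path has length $n$ and does not backtrack. At most $n$ such paths give the same loop.

Finally, almost all of these loops have trivial stabilizer in $\mathsf F$. An element $\varphi\ne1$ that fixes a loop permutes its steps by a dihedral transformation. There are two cases.

- If this permutation is nontrivial, the loop is determined by it, by $\varphi$ and by at most $n/2+1$ consecutive steps. There are $O(n(2D-1)^{n/2})$ such loops.
- If it is trivial, $\varphi$ fixes every step, so the loop omits some lattice direction. There are $O((2D-3)^n)$ such loops.

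Each free orbit spans the regular representation of $\mathsf F$, which contains $\sigma$. Theorem 1 therefore gives
$$\mathcal N_\sigma\big(\kappa(n+1)\big)\ge(2D-1)^{n-o(n)}\quad\text{for all }N\ge n^2 .$$
This is the stated growth. The divergence follows because the partition function at temperature $T$ is at least $\mathcal N_\sigma(E)e^{-E/T}$. ∎

## 5. From the perimeter law to the single-trace spectrum

We need a perimeter bound in the vacuum, uniformly in $N$. The idea of conditioning on the other links is that of Simon and Yaffe in the Euclidean theory [16].

**Lemma 3.** *Let $S$ be a set of links, no two in a common plaquette. Let $P$ be a product of normalized traces of words in the link variables, in the fundamental or adjoint representation. If each link of $S$ occurs exactly once in $P$, then $|\langle P\rangle|\le\theta^{|S|}$.*

*Proof.* Consider first one link, with a probability density $\varrho\in\mathcal C(\omega)$. Integration by parts gives
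$$\mathbb E(X\log\varrho)^2=-\mathbb E\,X^2\log\varrho\le\omega|X|^2 .$$
Let $\pi$ be one of the two representations, with Casimir $c_\pi\ge\frac34$. Put $F=\pi(U)v$ with $|v|=1$. Then $\mathbb E\,XF=-\mathbb E[(F-\mathbb EF)X\log\varrho]$. Bessel's inequality, applied to the fields $X_a$ of the basis, gives
$$c_\pi|\mathbb EF|^2=\sum_a|\mathbb E\,X_aF|^2\le\omega\,\mathbb E|F-\mathbb EF|^2=\omega\big(1-|\mathbb EF|^2\big).$$
Thus $\|\mathbb E\,\pi(U)\|\le\theta$ in operator norm.

Now write $\psi_t=e^{t(\Delta-W)}1$ by the Feynman-Kac formula, and condition on the Brownian paths of the links outside $S$. The links in $S$ decouple. Each solves a one-link equation with a time-dependent potential, to which Lemma 1(a) applies.

So, at fixed values of the other links, $\psi_t^2$ is a positive mixture of product densities with factors in $\mathcal C(\omega)$. Under each product density, averaging replaces every link of $S$ by a matrix of norm at most $\theta$. The bound follows for the normalized density $\psi_t^2$, and for $\rho$ as $t\to\infty$. ∎

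*Proof of Theorem 3.* Conjugation by $\Omega$ turns $H-E_{vac}$ into $\frac{g^2}4\mathcal A$, where $\mathcal A=-\Delta-\nabla\log\rho\cdot\nabla$ acts on $L^2(\rho)$. Let $X_I$ be an orthonormal frame of right-invariant fields on $\mathcal M$, and define
$$q(f)=\langle|\nabla f|^2\rangle,\qquad\tilde q(f)=\sum_{I,J}\langle|X_IX_Jf|^2\rangle+\omega\,q(f).$$
Splitting $X_IX_J$ into its symmetric and antisymmetric parts gives
$$\sum_{I,J}|X_IX_Jf|^2=|\mathrm{Hess}f|^2+\mathrm{Ric}(\nabla\bar f,\nabla f).$$
The integrated Bochner formula and (3.1) then yield $\|\mathcal Af\|^2\le\tilde q(f)$. Also $q(f)\le\|f-\langle f\rangle\|\,\|\mathcal Af\|$. Therefore
$$\tilde q(f)\le\lambda\,q(f)\quad\Longrightarrow\quad q(f)\le\lambda\,\|f-\langle f\rangle\|^2 . \tag{5.1}$$

For $\eta\subset\{1,\dots,m\}$, take in a coordinate plane the rectangle $[0,2m]\times[0,1]$, together with the squares $[2j-1,2j]\times[1,2]$ for $j\in\eta$. The counterclockwise boundary $\gamma_\eta$ of this region is self-avoiding. Its length $n_\eta$ lies between $4m+2$ and $n=6m+2$. Put $f_\eta=\mathrm{Tr}U_{\gamma_\eta}$. We need three estimates.

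Firstly, (2.1) gives $q(f_\eta)=n_\eta\big(1-\langle|\mathrm{tr}U_{\gamma_\eta}|^2\rangle\big)$. Apply Lemma 3 in the adjoint representation to the $2m$ bottom links. It gives $\langle|\mathrm{tr}U_{\gamma_\eta}|^2\rangle\le N^{-2}+\theta^{2m}\le\frac12$. Hence
$$q(f_\eta)\ge n_\eta/2\ge n/3 .$$

Secondly, each ordered pair of links of the loop contributes to $\sum|X_IX_Jf_\eta|^2$ a term $\sum_{a,b}|\mathrm{Tr}(e_aAe_bB)|^2$, with $A$ and $B$ unitary. By (2.1) this term is at most $1$. Hence
$$\tilde q(f_\eta)\le n_\eta^2+\omega\,q(f_\eta)\le(2n+\omega)\,q(f_\eta).$$

Thirdly, each link common to two loops contributes to $q(f_\eta,f_{\eta'})$ the two terms on the right of (2.1). For each $j$ in the symmetric difference $\eta\triangle\eta'$, the top link of the $j$-th square occurs exactly once in each term. These links share no plaquette, so Lemma 3 gives
$$|q(f_\eta,f_{\eta'})|\le2n\,\theta^{|\eta\triangle\eta'|}.$$

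Give the span of the $f_\eta$, modulo constants, the inner product $q$. Let the positive operator $Q$ represent $\tilde q$, and put $R=2^{-m}\sum_\eta|f_\eta\rangle\langle f_\eta|$. The three estimates imply
$$\mathrm{Tr}R\ge\frac n3,\qquad\mathrm{Tr}\,RQ\le(2n+\omega)\,\mathrm{Tr}R,\qquad\mathrm{Tr}R^2\le4n^2\Big(\frac{1+\theta^2}2\Big)^m .$$
Let $P$ be the spectral projection of $Q$ on $[0,\lambda]$, with $\lambda=2(2n+\omega)$. Markov's inequality gives $\mathrm{Tr}\,PR\ge n/6$. The Cauchy-Schwarz inequality then gives
$$\mathrm{rank}\,P\ge\frac{(\mathrm{Tr}\,PR)^2}{\mathrm{Tr}R^2}\ge\frac1{144}\Big(\frac2{1+\theta^2}\Big)^m .$$

Finally, repeat the construction in $\lfloor L/(2m+1)\rfloor^D$ disjoint cubes with $2m+1$ sites per side. Functions from different cubes depend on disjoint sets of links, so they are orthogonal for both $q$ and $\tilde q$. Thus $\tilde q\le\lambda q$ on the direct sum of the ranges of the projections $P$.

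Let $\mathcal V$ consist of the corresponding states $(f-\langle f\rangle)\Omega$. By (5.1), their energy is at most $\frac{g^2}4\lambda=g^2(n+\frac\omega2)$. ∎

## 6. From the spectrum back to hyperfiniteness

Let $N\to\infty$, with $L$ fixed or tending to infinity, and let $\mathcal G$ be the limiting lattice. The function $\gamma\mapsto\mathrm{tr}U_\gamma$ is a random normalized trace on the group of based loops. By compactness it has subsequential limits in law, and we need not assume factorization. A limiting trace $\tau$ defines, by the GNS construction, the von Neumann algebra $M_\tau$ of the spatial Wilson loops.

For finitely many generators, non-amenability under hypotheses on conjugate variables is known from free probability [17]. Here it follows from the transport map, with an explicit gap.

**Proposition 2.** *At every coupling, $M_\tau$ is almost surely not hyperfinite.*

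*Proof.* The covariant Laplacian in the adjoint representation is the quadratic form
$$\mathcal Q_U(Z)=\sum_{l=(x,y)}|Z_x-U_lZ_yU_l^*|^2 .$$
It is the squared length of the infinitesimal gauge transformation $Z$ at $U$. Since $\Phi$ commutes with gauge transformations, $\mathcal Q_{\Phi(U)}\le K\mathcal Q_U$.

The links $\Phi(U)$ are independent Haar matrices. By asymptotic freeness [18], the mean spectral distribution of $\mathcal Q_{\Phi(U)}$ tends to that of the Laplacian on the $2D$-regular tree. This spectrum starts at $\lambda_0=2D-2\sqrt{2D-1}>0$ [19]. By min-max, the mean spectral weight of $\mathcal Q_U$ below any $\lambda<\lambda_0/K$ tends to zero.

Fix the gauge on a spanning tree of $\mathcal G$, and let $u_l\in M_\tau$ be the limiting link variables. Define $\mathcal Q$ on $\ell^2(\mathcal G)\otimes L^2(M_\tau\bar\otimes M_\tau^{op})$, with the links acting by $u_l\otimes(u_l^*)^{op}$. Its moments in the vector $\delta_x\otimes1$ are finite combinations of the numbers $|\tau(\gamma)|^2$. So they are the limits in law of the finite-$N$ moments at the site $x$.

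By translation invariance in law, almost surely none of these vectors has spectral weight below $\lambda_0/K$. Together they are cyclic for the commutant of $\mathcal Q$. Hence $\mathcal Q\ge\lambda_0/K$.

If $M_\tau$ were hyperfinite, there would be unit vectors $\xi$ almost fixed by any finite set of the $u_l\otimes(u_l^*)^{op}$ [20]. Take $Z_x=\xi$ on a large box and $Z_x=0$ outside, or $Z_x=\xi$ everywhere if $\mathcal G$ is finite. Then $\mathcal Q(Z)/|Z|^2$ is arbitrarily small, a contradiction. ∎

For the local algebra the conclusion is the opposite. The argument is standard, and we record it because it answers the question of [1] without any condition on the spectrum.

Assume, as in [1], that the single-trace operators become generalized free Bose fields on a separable Hilbert space $\mathcal H$. A local algebra $\mathcal R$ is then generated by Weyl operators. These commute up to phases, so conjugation by them is an action of an abelian group on $B(\mathcal H)$. Averaging with an invariant mean gives a projection of norm one onto $\mathcal R'$. Hence $\mathcal R'$ and $\mathcal R$ are injective. An injective algebra with separable predual is hyperfinite [20].

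The physical conclusions are as follows. In the planar limit, single-trace operators are taken to create one glueball, and each species supplies one state per lattice site. Under this usual interpretation, Theorem 3 says that the number of glueball species grows at least exponentially with the energy, at every coupling. A tower with polynomial degeneracy cannot be the whole spectrum, and the thermal argument of [1] cannot be extended to the whole local algebra. That algebra is hyperfinite nonetheless.

Our bounds are in lattice units. They stay finite as $g\to0$, but they do not scale with $\Lambda_{YM}$. They therefore do not prove a finite Hagedorn temperature in the continuum, nor do they exclude the tower of [1] as a subsector. They give no lower bound on the mass gap.
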